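\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\cL{\mathcal L}
\def\supp{\operatorname{supp}}

\title{Non-uniqueness of entropy solutions to the unsteady transonic small
disturbance equation in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract :} {\it Weak nonlinear sound waves are governed by the Burgers
equation in one space dimension, and by the unsteady transonic small disturbance
equation in two. For the Burgers equation the quadratic entropy inequality
determines the solution. We prove that in two dimensions it does not, although
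the quadratic entropy is the only one available. Every planar shock is the
initial datum of a continuum of bounded entropy solutions which are continuous
away from one compressive front. Uniqueness also fails for smooth data after
breaking, and for arbitrarily small data among continuous solutions which
conserve the entropy.}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{utsd}
\left.
\begin{array}{rclcl}
\partial_t u+\partial_x\big(\tfrac12u^2\big)+\partial_y v&=&0
&\mbox{in}&(0,T)\times D\,,\\[1mm]
\partial_y u-\partial_x v&=&0&\mbox{in}&(0,T)\times D\,,\\[1mm]
u(0,\cdot)&=&u_0\,,
\end{array}
\right\}
\end{equation}
where $(x,y)\in D$, the domain $D$ is either $\R\times\T$ or $\T^2$, and
$\T=\R/2\pi\Z$. No datum is given for $v$, because $u$ determines $v$ up to a
function of time.

Lin, Reissner and Tsien \cite{LRT} derived (\ref{utsd}) in 1948 for unsteady
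transonic flow. The system is also known as the Khokhlov--Zabolotskaya equation
\cite{ZK}, the dispersionless Kadomtsev--Petviashvili equation and the
two-dimensional Burgers equation. It is the canonical asymptotic model for the
diffraction of weak genuinely nonlinear waves \cite{Hu}, and a standard setting
for the study of weak shock reflection \cite{HB}, \cite{CKK}.

Solutions of (\ref{utsd}) form shocks, so an admissibility condition is needed.
There is just one entropy to impose. Indeed, the expression
\[A(u,v)\,(u_t+uu_x+v_y)+B(u,v)\,(u_y-v_x)\]
is the divergence of a function of $(u,v)$ if and only if $A_v=B_u=0$ and
$A_u=B_v$. Up to constants and multiples this forces $(A,B)=(u,v)$, which leads to
the \textit{entropy condition}
\begin{equation}\label{entropy}
\mathcal E(u,v):=\partial_t\frac{u^2}{2}
+\partial_x\Big(\frac{u^3}{3}-\frac{v^2}{2}\Big)+\partial_y(uv)\le0\,.
\end{equation}
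We call $(u,v)\in L^\infty((0,T)\times D)$ an \textit{entropy solution} if
$\partial_yu=\partial_xv$ in the sense of distributions and if, for all
non-negative $\psi\in C_c^\infty([0,T)\times D)$,
\begin{align}
\int_0^T\!\!\int_D u\,\psi_t+\frac{u^2}{2}\,\psi_x+v\,\psi_y
\;+\int_Du_0\,\psi(0,\cdot)&=0\,,\label{weak1}\\
\int_0^T\!\!\int_D \frac{u^2}{2}\,\psi_t
+\Big(\frac{u^3}{3}-\frac{v^2}{2}\Big)\psi_x+uv\,\psi_y
\;+\int_D\frac{u_0^2}{2}\,\psi(0,\cdot)&\ge0\,.\label{weak2}
\end{align}
The solution is \textit{conservative} if equality always holds in (\ref{weak2}).

When nothing depends on $y$, the system reduces to the Burgers equation, and the
role of (\ref{entropy}) is settled by a result of Panov (see also De Lellis, Otto
and Westdickenberg \cite{DOW}).
\begin{theorem1}\cite{Pa}
A bounded weak solution of the Cauchy problem for the Burgers equation which
satisfies the entropy inequality for $u^2/2$ is the Kruzhkov solution. In
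particular it is determined by its initial datum.
\end{theorem1}
Moreover, continuous weak solutions of the Burgers equation produce no entropy
\cite{Da}. This raises a question which, as far as we know, has remained open:
{\it does the entropy condition determine the bounded solutions of (\ref{utsd}),
at least for a single planar shock, or at least among continuous solutions?}

We answer both parts in the negative. Since the planes $t=\mathrm{const}$ are
characteristic, it matters that our solutions all have the same behaviour for
large $|x|$. The first result concerns shocks.

\begin{theorem}\label{shock_theorem}
Let $D=\R\times\T$, $T=\infty$ and $u_l>u_r$. Let $u_0=u_l$ for $x<0$ and
$u_0=u_r$ for $x>0$.
\begin{itemize}
\item[(a)] For every $\varepsilon>0$ there is a continuum of entropy solutions of
(\ref{utsd}), with pairwise different $u$, of the following form. There is a
smooth front $x=X(t)$ such that $(u,v)=(u_r,0)$ in $\{x>X(t)\}$, while in
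$\{x<X(t)\}$ the pair $(u,v)$ is continuous and $|u-u_l|+|v|\le\varepsilon$.
\item[(b)] There is a conservative entropy solution of (\ref{utsd}).
\item[(c)] There is still a continuum of entropy solutions if $u_0$ is replaced by
any smooth function of $x$ which equals $u_l$ for $x\le-1$ and $u_r$ for $x\ge1$.
\end{itemize}
Each of these solutions equals $(u_l,0)$ for $x<-c(1+t)$ and $(u_r,0)$ for
$x>c(1+t)$, with some constant $c$.
\end{theorem}

By (b), the classical shock is not selected by asking for the least entropy
production. The second result shows that no additional condition on
discontinuities can restore uniqueness for all data.

\begin{theorem}\label{continuous_theorem}
Let $D=\T^2$ and $0<T\le\infty$. Let $(\bar u,\bar v)$ be a smooth bounded solution
of the two equations in (\ref{utsd}) on $(-T,T)\times\T^2$, and let
$\varepsilon>0$. Then there exist $u_0\in C^0(\T^2)$ and continuous entropy
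solutions $(u^{\alpha,\beta},v^{\alpha,\beta})$, $(\alpha,\beta)\in[0,1]^2$, of
(\ref{utsd}) with this same datum, such that
\[|u^{\alpha,\beta}-\bar u|+|v^{\alpha,\beta}-\bar v|\le\varepsilon
\quad\mbox{on}\quad[0,T)\times\T^2\,.\]
The functions $u^{\alpha,\beta}$ are pairwise different. The solutions with
$\alpha=0$ are conservative, and those with $\alpha>0$ have $\mathcal E\ne0$.
\end{theorem}

The choice $\bar u=\bar v=0$, $T=\infty$ gives global solutions with arbitrarily
small data.

\vspace{0.5cm}

The closest predecessors of Theorem \ref{shock_theorem} concern the isentropic
Euler system in two dimensions. Chiodaroli, De Lellis and Kreml \cite{CDK} found
Riemann data, and Lipschitz data, with infinitely many bounded entropy solutions.
Data generating a single shock were treated in \cite{CK} and \cite{MK}. From
\cite{CDK} we take the idea of letting a shock feed a zone of oscillations
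described by a subsolution, and the passage from Riemann data to regular data. The
oscillations in these works are vortical solutions of the incompressible
equations. So are, to leading order, those used by Giri and Kwon \cite{GK} to
construct non-unique continuous entropy solutions. The system (\ref{utsd}) is
irrotational and has no such waves.

In one space dimension, bounded solutions of systems which satisfy an entropy
inequality have recently been obtained by convex integration: see Krupa \cite{Kr}
and, for the $p$-system with its energy, \cite{PS}. By Panov's theorem there is no
$y$-independent example for (\ref{utsd}). Closer to Theorem
\ref{continuous_theorem} is the work of Chen, Vasseur and Yu \cite{CVY}, who
construct non-unique continuous solutions for a class of one-dimensional
$2\times2$ systems, without an entropy inequality. They isolate the main obstacle
to working with genuinely nonlinear waves: the second harmonic of such a wave is
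resonant, and cannot be removed by a small corrector. They overcome it by assuming
that the genuine nonlinearity is weak compared with the curvature of the wave
curves.

There is no such small parameter in (\ref{utsd}), and we use the transverse
variable instead. We distribute the energy of one wave among $N$ waves with
slightly different directions. Two different directions never resonate at the
quadratic order. The $N$ second harmonics remain resonant, but their phases depend
quadratically on the direction. After a cubic shift of the phases they add up to a
Weyl sum, which is small \textit{uniformly} in $(t,x,y)$. This makes an iteration
in the manner of Nash \cite{Na} and De Lellis--Sz\'ekelyhidi \cite{DS} possible. We
freeze the transport velocity by a partition of unity in its values, as in
\cite{DS} and \cite{CVY}. We carry the error in the entropy flux as a separate
unknown, as in \cite{Is}, \cite{DK} and \cite{GK}.

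Two limits of our results should be stated. We do not assert that the solutions in
Theorem \ref{shock_theorem} (a) have a strong trace on the left of the front, and
we do not address selection by vanishing viscosity.

\vspace{0.5cm}

The proofs occupy three sections. Section \ref{preliminary} introduces a relaxed
linear system and studies its plane waves. Section \ref{waves} contains one step
of the iteration. In Section \ref{conclusion} we pass to the limit and choose the
subsolutions which give the two theorems.

\subsection{Preliminary results}\label{preliminary}

We regard the nonlinear terms in (\ref{utsd}) and (\ref{entropy}) as independent
unknowns. A \textit{state} is a vector $z=(u,v,\eta,q,r)\in\R^5$, and we set
\[Z(u,v):=\Big(u,\;v,\;\frac{u^2}{2},\;\frac{u^3}{3}-\frac{v^2}{2},\;uv\Big)\,.\]
Our perturbations will solve the linear system
\begin{equation}\label{linear}
u_t+\eta_x+v_y=0\,,\qquad u_y-v_x=0\,,\qquad \eta_t+q_x+r_y=0\,.
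\end{equation}
By direct substitution, (\ref{linear}) is solved by
\begin{equation}\label{potential}
\cL(F,G):=\big(F_{xx},\;F_{xy},\;-F_{xt}-F_{yy},\;F_{tt}-G_y,\;F_{yt}+G_x\big)
\end{equation}
for any two distributions $F$ and $G$.

\begin{definition}
The \emph{defect} of a state $z$ is the vector $\Sigma(z)=(R,S,W)(z)$ given by
\begin{equation}\label{defect}
R=2\eta-u^2\,,\qquad S=r-uv\,,\qquad W=-2q-v^2+4u\eta-\tfrac43u^3\,.
\end{equation}
Put $e(\theta)=(1,\theta,\theta^2)$. For a fixed integer $L\ge1$ we denote by
$c_{-1}(z),c_0(z),c_1(z)$ the coordinates of $\Sigma(z)$ in the basis
$e(-L),e(0),e(L)$, that is
\begin{equation}\label{coordinates}
c_{\pm1}=\frac12\Big(\frac{W}{L^2}\pm\frac SL\Big)\,,\qquad c_0=R-\frac W{L^2}\,.
\end{equation}
\end{definition}
Notice that $R=c_{-1}+c_0+c_1$. Solving (\ref{defect}) for $\eta,q,r$ gives
\begin{equation}\label{inverse}
z=Z(u,v)+\big(0,\;0,\;\tfrac12R,\;uR-\tfrac12W,\;S\big)\,.
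\end{equation}
Hence $\Sigma(z)=0$ exactly when $z=Z(u,v)$.

For a second state $\tilde z=(\tilde u,\tilde v,\tilde\eta,\tilde q,\tilde r)$
define the linear map $\ell=\ell_{u,v}=(\ell_1,\ell_2,\ell_3)$ by
\[\ell\tilde z=\big(2\tilde\eta-2u\tilde u,\;\;\tilde r-u\tilde v-v\tilde u,\;\;
-2\tilde q-2v\tilde v+4u\tilde\eta-2u^2\tilde u\big)\,.\]
Expanding (\ref{defect}) and using $2\eta=u^2+R(z)$, we get the exact identity
\begin{equation}\label{expansion}
\begin{split}
\Sigma(z+\tilde z)=\Sigma(z)&+\ell\tilde z
-\big(\tilde u^2,\;\tilde u\tilde v,\;\tilde v^2\big)\\
&+\big(0,\;0,\;2\tilde u\,(R(z)+\ell_1\tilde z)-\tfrac43\tilde u^3\big)\,.
\end{split}
\end{equation}

We turn to plane waves. If $\Phi=\lambda(\omega t+kx+ly)+\mathrm{const}$ and $A,B$
are constants, then
\begin{equation}\label{plane}
\cL\big(-\lambda^{-2}A\cos\Phi,\;\lambda^{-1}B\sin\Phi\big)
=P(\omega,k,l;A,B)\cos\Phi\,,
\end{equation}
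where
\[P(\omega,k,l;A,B)=\big(k^2A,\;klA,\;-(k\omega+l^2)A,\;\omega^2A-lB,\;
l\omega A+kB\big)\,.\]
To account for a background $(u,v)$, we put for $\xi=(\omega,k,l)$
\[Y_{u,v}(\xi;A,B):=P\big(\omega-uk,\,k,\,l;\;A,\;B+A(2ul+vk)\big)\,.\]
This vector is linear in $(A,B)$. Its first two components are $k^2A$ and $klA$,
whatever $(u,v)$ is. The sound waves have the frequencies
\[\xi_\theta:=(-\theta^2,1,\theta)\,,\qquad\theta\in\R\,.\]

\begin{lemma}\label{algebra}
For all $(u,v)\in\R^2$ and $\theta\in\R$,
\begin{equation}\label{sound}
\ell_{u,v}Y_{u,v}(\xi_\theta;1,\theta^3)=0\,.
\end{equation}
If $\theta\ne\theta'$, there are numbers $A^\pm,B^\pm$, depending only on $\theta$
and $\theta'$, such that for all $(u,v)\in\R^2$
\begin{equation}\label{corrector}
\ell_{u,v}Y_{u,v}(\xi_\theta\pm\xi_{\theta'};A^\pm,B^\pm)
=\Big(1,\;\frac{\theta+\theta'}2,\;\theta\theta'\Big)\,.
\end{equation}
\end{lemma}

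\begin{proof}[\textbf{Proof of Lemma \ref{algebra}}]
Write $Y=Y_{u,v}(\xi;A,B)$ and $\omega'=\omega-uk$. Then
\begin{align*}
\ell_1Y&=-2(k\omega'+l^2+uk^2)A\,,\\
\ell_2Y&=l\omega'A+kB+(2ukl+vk^2)A-uklA-vk^2A\,,\\
\ell_3Y&=-2\big[\omega'^2A-lB-(2ul^2+vkl)A+vklA
+2u(k\omega'+l^2)A+u^2k^2A\big]\,.
\end{align*}
All the terms containing $u$ or $v$ cancel, and what remains is
\begin{equation}\label{symbol}
\ell Y=A\,\big(-2(k\omega+l^2),\;l\omega,\;-2\omega^2\big)+B\,(0,\;k,\;2l)\,.
\end{equation}
For $\xi=\xi_\theta$ and $(A,B)=(1,\theta^3)$ this gives (\ref{sound}).

Both vectors on the right of (\ref{symbol}) lie in
\[\Pi_\xi=\{(R,S,W):\ \omega R+2lS-kW=0\}\,.\]
If $k\omega+l^2\ne0$, then $(k,l)\neq(0,0)$. In this case $\Pi_\xi$ is a plane and
the two vectors are independent, so they span it. Now
\begin{align*}
\xi_\theta+\xi_{\theta'}&=(-\theta^2-\theta'^2,\,2,\,\theta+\theta')
&&\mbox{has}\quad k\omega+l^2=-(\theta-\theta')^2\ne0\,,\\
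\xi_\theta-\xi_{\theta'}&=(\theta'^2-\theta^2,\,0,\,\theta-\theta')
&&\mbox{has}\quad k\omega+l^2=(\theta-\theta')^2\ne0\,.
\end{align*}
The right-hand side of (\ref{corrector}) belongs to both planes, because
\[-\theta^2-\theta'^2+(\theta+\theta')^2-2\theta\theta'=0\,,\qquad
\theta'^2-\theta^2+(\theta-\theta')(\theta+\theta')=0\,.\qedhere\]
\end{proof}

The case $\theta=\theta'$ is resonant. There we rely on the following instance of
Weyl's estimate \cite{We}. We recall the argument because the uniformity in the
lower order terms is essential.

\begin{lemma}[Weyl]\label{weyl}
Let $\gamma_N$ be the supremum of $\big|\frac1N\sum_{n=1}^Ne^{i(2n^3+p(n))}\big|$
over all real polynomials $p$ of degree at most two. Then $\gamma_N\to0$ as
$N\to\infty$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{weyl}}]
For integers $b,d\ge1$ let
\[\Gamma_d(b)=\limsup_{N\to\infty}\ \sup_{\deg p<d}\
\Big|\frac1N\sum_{n=1}^Ne^{i(bn^d+p(n))}\Big|\,.\]
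Since $b\notin2\pi\Z$, summing a geometric series gives $\Gamma_1(b)=0$. Let
$(\zeta_n)$ be any sequence of modulus one, and fix $H\ge1$. Replacing $\zeta_n$ by
$H^{-1}\sum_{h=1}^H\zeta_{n+h}$ changes the mean over $n\le N$ by $O(H/N)$. The
Cauchy--Schwarz inequality then yields
\[\Big|\frac1N\sum_{n=1}^N\zeta_n\Big|^2\le\frac1H
+\frac2H\sum_{h=1}^{H-1}\Big|\frac1N\sum_{n=1}^N\zeta_{n+h}\overline{\zeta_n}\Big|
+O\Big(\frac HN\Big)\,,\]
with an absolute constant. Thus, for $d\ge2$,
\[\Gamma_d(b)^2\le\frac1H+\frac2H\sum_{h=1}^{H-1}\Gamma_{d-1}(dhb)\,.\]
As $H$ is arbitrary, induction on $d$ gives $\Gamma_d(b)=0$ for all $b$ and $d$.
\end{proof}

\subsection{Reducing the defect with sound waves}\label{waves}

This section is devoted to one step of the iteration. The set $\Omega$ is an open
subset of $\R\times D$.

\begin{lemma}\label{step}
For every integer $L\ge1$ and every $\kappa>0$ there are $\delta\in(0,1]$ and
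$C>0$ with the following property. Let $z\in C^\infty(\Omega;\R^5)$ and
$d=(d_{-1},d_0,d_1)\in C_c^\infty(\Omega;\R^3)$ satisfy
\[0<R(z)\le\delta\quad\mbox{and}\quad|d|^2\le R(z)\quad\mbox{in}\quad\Omega\,.\]
Then for every $\varepsilon>0$ there are smooth functions $F,G$, supported in
$\supp d$, such that $|F|+|G|\le\varepsilon$ and $\tilde z=\cL(F,G)$ satisfies at
each point of $\Omega$
\begin{align}
|\tilde u|+|\tilde v|&\le C|d|+\varepsilon\,,\label{step1}\\
\big|c_i(z+\tilde z)-c_i(z)+d_i^2\big|&\le\kappa R(z)\,,
\qquad i=-1,0,1\,.\label{step2}
\end{align}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{step}}]
The construction involves three integers: $N\ge4$, $M\ge1$, and a positive
multiple $\lambda$ of $N^2$. We shall fix $N$ and $\delta$ in terms of $L$ and
$\kappa$ only. Afterwards $M$, and then $\lambda$, will be chosen in terms of
$z$, $d$ and $\varepsilon$.

Take $\varphi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\varphi(s-j)^2=1$ for all
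$s\in\R$, and let $[j]\in\{0,1\}$ be the parity of $j$. For
$\nu=(i,j,n)\in\{-1,0,1\}\times\Z\times\{1,\dots,N\}$ define a direction, an
amplitude and a phase by
\begin{align*}
\theta_\nu&=iL+\frac{2n+[j]}{N^2}\,,\qquad
a_\nu=\sqrt{\frac2N}\;d_i\;\varphi(Mu-j)\,,\\
\Phi_\nu&=\lambda\Big(x+\theta_\nu y-\Big(\theta_\nu^2+\frac jM\Big)t\Big)+n^3\,.
\end{align*}
Here $u$ is the first component of $z$. Since $\lambda$ and $\lambda\theta_\nu$ are
integers, $e^{i\Phi_\nu}$ is well defined on $\R\times D$. Since $u$ is bounded on
$\supp d$, only finitely many $a_\nu$ are not identically zero.

At a given point, $\varphi(Mu-j)\ne0$ for at most two values of $j$, and these are
consecutive. Also $0<\theta_\nu-iL\le3/N<1$. Therefore, at each point, at most $6N$
of the amplitudes are non-zero, and \textit{their directions are pairwise
different}.

We now form a list of modes $m$. Each has a phase $\Phi_m$, a frequency
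$\xi_m=(\omega_m,k_m,l_m)$ and two smooth coefficients $A_m,B_m$.
\begin{itemize}
\item Each $\nu$ gives a \textit{principal} mode, with phase $\Phi_\nu$, frequency
$\xi_{\theta_\nu}$ and coefficients $(A_m,B_m)=a_\nu(1,\theta_\nu^3)$.
\item Each pair $(\nu,\nu')$ with $\theta_\nu<\theta_{\nu'}$ gives two
\textit{correctors}. They have phases $\Phi_\nu\pm\Phi_{\nu'}$, frequencies
$\xi_{\theta_\nu}\pm\xi_{\theta_{\nu'}}$ and coefficients
$(A_m,B_m)=a_\nu a_{\nu'}(A^\pm,B^\pm)$, with $A^\pm,B^\pm$ from Lemma
\ref{algebra}.
\end{itemize}
We define
\begin{equation}\label{FG}
\begin{split}
F&=-\lambda^{-2}\sum_mA_m\cos\Phi_m\,,\\
G&=\lambda^{-1}\sum_m\big(B_m+A_m(2ul_m+vk_m)\big)\sin\Phi_m\,,
\end{split}
\end{equation}
and we compare $\tilde z=\cL(F,G)$ with
\[z^*=\sum_mY_{u,v}(\xi_m;A_m,B_m)\cos\Phi_m\,.\]
We make two claims. The first is
\begin{equation}\label{claim1}
|\tilde z-z^*|\le\frac{K}{M}+\frac{K_M}{\lambda}\,,
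\end{equation}
where $K$ is independent of $M$ and $\lambda$, and $K_M$ is independent of
$\lambda$. The second is
\begin{equation}\label{claim2}
\Big|\Sigma(z+z^*)-\Sigma(z)+\sum_id_i^2\,e(iL)\Big|
\le C_1\Big(\frac1N+\gamma_N\Big)R(z)+C_2R(z)^{3/2}\,,
\end{equation}
where $C_1$ depends only on $L$, and $C_2$ only on $L$ and $N$.

\medskip

\noindent\textbf{Proof of (\ref{claim1}).} We have $|u-j/M|\le1/M$ on
$\supp a_\nu$. Hence, on the support of the coefficients of any mode,
\[\nabla_{t,x,y}\Phi_m=\lambda(\omega_m',k_m,l_m)\quad\mbox{with}\quad
\big|\omega_m'-(\omega_m-uk_m)\big|\le\frac2M\,.\]
When $\cL$ is applied to (\ref{FG}), every term in which a derivative falls on a
coefficient is bounded by $K_M/\lambda$. By (\ref{plane}), the other terms sum to
\[\sum_mP\big(\omega_m',k_m,l_m;\;A_m,\;B_m+A_m(2ul_m+vk_m)\big)\cos\Phi_m\,.\]
Replacing $\omega'_m$ by $\omega_m-uk_m$ turns this into $z^*$. The map $P$ is
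polynomial. Its arguments, and the number of modes present at one point, are
bounded independently of $M$ and $\lambda$. So the replacement costs at most $K/M$.

\medskip

\noindent\textbf{Proof of (\ref{claim2}).} Split the first two components of $z^*$
as $u^*=u^{(1)}+u^{(2)}$ and $v^*=v^{(1)}+v^{(2)}$, where
\[u^{(1)}=\sum_\nu a_\nu\cos\Phi_\nu\,,\qquad
v^{(1)}=\sum_\nu a_\nu\theta_\nu\cos\Phi_\nu\]
come from the principal modes. Multiplying out, we find
\[\big((u^{(1)})^2,\;u^{(1)}v^{(1)},\;(v^{(1)})^2\big)=I+J\,,\]
with
\begin{align*}
I&=\sum_\nu\frac{a_\nu^2}{2}\,e(\theta_\nu)\,(1+\cos2\Phi_\nu)\,,\\
J&=\sum_{\theta_\nu<\theta_{\nu'}}\sum_\pm a_\nu a_{\nu'}
\Big(1,\;\frac{\theta_\nu+\theta_{\nu'}}2,\;\theta_\nu\theta_{\nu'}\Big)
\cos(\Phi_\nu\pm\Phi_{\nu'})\,.
\end{align*}
We have used here that the directions present at one point are pairwise different.
By Lemma \ref{algebra}, $\ell z^*=J$. There are only $6N$ possible directions, so a
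constant $C_3$ depending only on $L$ and $N$ satisfies
\begin{equation}\label{sizes}
|u^{(1)}|+|v^{(1)}|\le C_3|d|\,,\qquad
|u^{(2)}|+|v^{(2)}|+|\ell z^*|\le C_3|d|^2\,.
\end{equation}
Insert $z^*$ into (\ref{expansion}). The terms $\ell z^*$ and $J$ cancel. Since
$|d|^2\le R(z)\le1$, we obtain from (\ref{sizes})
\begin{equation}\label{cubic}
\big|\Sigma(z+z^*)-\Sigma(z)+I\big|\le C_2R(z)^{3/2}\,.
\end{equation}

It remains to evaluate
\[I=\sum_{i,j}d_i^2\,\varphi(Mu-j)^2\;\frac1N\sum_{n=1}^N
e(\theta_{(i,j,n)})\big(1+\cos2\Phi_{(i,j,n)}\big)\,.\]
Fix $i$, $j$ and the point $(t,x,y)$. The direction $\theta_{(i,j,n)}$ is an affine
function of $n$. So $2\Phi_{(i,j,n)}$ equals $2n^3$ plus a real polynomial of
degree at most two in $n$, and by the definition of $\gamma_N$
\[\Big|\frac1N\sum_{n=1}^N\cos2\Phi_{(i,j,n)}\Big|\le\gamma_N\,.\]
Moreover $|\theta_{(i,j,n)}-iL|\le3/N$. The mean over $n$ in $I$ therefore differs
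from $e(iL)$ by at most $C_1(N^{-1}+\gamma_N)$. Summing over $i$ and $j$ gives
\[\Big|I-\sum_id_i^2\,e(iL)\Big|\le C_1\Big(\frac1N+\gamma_N\Big)|d|^2\,.\]
Together with (\ref{cubic}), this proves (\ref{claim2}).

\medskip

We can now choose the parameters. By Lemma \ref{weyl} and (\ref{claim2}), we may
take first $N$ large and then $\delta$ small, depending only on $L$ and $\kappa$,
so that for all $M$ and $\lambda$
\[\big|c_i(z+z^*)-c_i(z)+d_i^2\big|\le\frac\kappa2R(z)\,.\]
By (\ref{sizes}) we also have $|u^*|+|v^*|\le C|d|$ with $C=2C_3$.

On the compact set $\supp d$ the function $R(z)$ has a positive minimum, and
$z+z^*$ is bounded independently of $M$ and $\lambda$. The $c_i$ are polynomials.
In view of (\ref{claim1}), the inequalities (\ref{step1}) and (\ref{step2}) hold on
$\supp d$ once $M$, and then $\lambda$, are large. Outside $\supp d$ they are
trivial. Finally, (\ref{FG}) gives $|F|+|G|\le\varepsilon$ for large $\lambda$.
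\end{proof}

\begin{remark}\label{parameters}
Suppose that $z$ and $d$ depend smoothly on a parameter in $[0,1]^2$, and that all
the $d$ are supported in one compact subset of $\Omega$. The bounds above are then
uniform in the parameter, so the same $M$ and $\lambda$ serve for all its values.
By (\ref{FG}), $F$ and $G$ depend smoothly on the parameter. They are independent
of it on every open set on which $z$ and $d$ are.
\end{remark}

\subsection{Proving that entropy solutions are not unique}\label{conclusion}

Both theorems will follow from the next statement. It removes a small defect by
adding a solution of (\ref{linear}).

\begin{proposition}\label{iteration}
For every integer $L\ge1$ there are $\delta_L,C_L>0$ with the following property.
Let $\bar z=(\bar u,\bar v,\bar\eta,\bar q,\bar r)$ be smooth and bounded in an open
set $\Omega\subset\R\times D$, and assume that
\begin{equation}\label{cone}
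0<R(\bar z)\le\delta_L\quad\mbox{and}\quad c_i(\bar z)\ge\frac1{16}R(\bar z)
\quad\mbox{in }\Omega\,,\quad i=-1,0,1\,.
\end{equation}
Then for every $\varepsilon>0$ there are continuous functions $u,v$ on $\Omega$, and
continuous functions $F,G$ on $\R\times D$ with $|F|+|G|\le\varepsilon$, such that
\begin{align}
|u-\bar u|+|v-\bar v|&\le C_LR(\bar z)^{1/2}&&\mbox{in }\Omega\,,\label{close}\\
\mathbf 1_\Omega\,\big(Z(u,v)-\bar z\big)&=\cL(F,G)
&&\mbox{in }\mathcal D'(\R\times D)\,.\label{difference}
\end{align}
If $\bar z$ depends smoothly on a parameter in $[0,1]^2$, and is independent of it
on an open set $\Omega'\subset\Omega$, then $(u,v)$ can be chosen independent of it
on $\Omega'$.
\end{proposition}

\begin{proof}[\textbf{Proof of Proposition \ref{iteration}}]
Let $\delta$ and $C$ be given by Lemma \ref{step} for $\kappa=1/192$, and put
$\delta_L=\delta/2$. We write $\bar R=R(\bar z)$ and $\bar c_i=c_i(\bar z)$.

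Choose $\chi_n\in C_c^\infty(\Omega;[0,1])$, $n\ge0$, such that $\chi_{n+1}=1$ on
$\supp\chi_n$ and such that each compact subset of $\Omega$ lies in $\{\chi_n=1\}$
for large $n$. Put $\chi_{-1}=0$, and define weights by
\[\rho_0=1\,,\qquad\rho_{n+1}=\rho_n\big(1-\tfrac34\chi_n^2\big)\,.\]
Starting from $z_0=\bar z$, we construct smooth maps $z_n$ such that $z_n=\bar z$
outside $\supp\chi_{n-1}$ and
\begin{equation}\label{induction}
\big|c_i(z_n)-\rho_n\bar c_i\big|\le\tfrac12\rho_n\bar c_i
\quad\mbox{in }\Omega\,,\quad i=-1,0,1\,.
\end{equation}

Suppose that $z_n$ is given. Summing (\ref{induction}) over $i$ shows that
$0<R(z_n)\le\frac32\rho_n\bar R\le\delta$. Set
\[d_i=\chi_n\big(c_i(z_n)-\tfrac14\rho_n\bar c_i\big)^{1/2}\,.\]
The bracket is positive by (\ref{induction}). So $d$ is smooth, and
$|d|^2\le\chi_n^2R(z_n)$. Furthermore
\begin{equation}\label{target}
c_i(z_n)-d_i^2=\rho_{n+1}\bar c_i\,.
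\end{equation}
Indeed, where $\chi_n=1$ both sides equal $\frac14\rho_n\bar c_i$. Where $\chi_n<1$
we have $z_n=\bar z$ and $\rho_n=1$, and both sides equal
$(1-\frac34\chi_n^2)\bar c_i$.

We apply Lemma \ref{step} to $z_n$ and $d$, with a tolerance $\varepsilon_n>0$ such
that
\[\varepsilon_n\le2^{-n-1}\varepsilon\qquad\mbox{and}\qquad
\varepsilon_n\le2^{-n-1}\bar R^{1/2}\ \mbox{ on }\supp\chi_n\,.\]
It gives $F_n,G_n$ supported in $\supp\chi_n$, and we put
$z_{n+1}=z_n+\cL(F_n,G_n)$. We have $\rho_n\le4\rho_{n+1}$ and
$\bar R\le16\bar c_i$, so (\ref{step2}) and (\ref{target}) yield
\[\big|c_i(z_{n+1})-\rho_{n+1}\bar c_i\big|\le\tfrac32\kappa\rho_n\bar R
\le96\kappa\,\rho_{n+1}\bar c_i=\tfrac12\rho_{n+1}\bar c_i\,.\]
This completes the induction.

Let $U_n\in\R^2$ denote the first two components of $z_n$. By (\ref{step1}),
\[|U_{n+1}-U_n|\le\big(2C\chi_n\rho_n^{1/2}+2^{-n-1}\big)\bar R^{1/2}\,.\]
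Fix a point of $\Omega$, and let $n_0$ be the first index with $\chi_{n_0}>0$ there.
For $n>n_0$ we have $\chi_n=1$ and $\rho_n\le4^{-(n-n_0-1)}$ at this point. Hence
$\sum_n\chi_n\rho_n^{1/2}\le3$. On each compact subset of $\Omega$ the index $n_0$
is bounded. It follows that $U_n$ converges locally uniformly in $\Omega$ to a
continuous pair $(u,v)$, which satisfies (\ref{close}) with $C_L=2(6C+1)$.

By (\ref{induction}), the defects $\Sigma(z_n)$ are uniformly bounded and tend to
zero at every point. By (\ref{inverse}), the $z_n$ are then uniformly bounded and
converge pointwise to $Z(u,v)$. The series $F=\sum F_n$ and $G=\sum G_n$, with
terms extended by zero, converge uniformly on $\R\times D$. Dominated convergence
in
\[\mathbf 1_\Omega(z_n-\bar z)=\cL\Big(\sum_{k<n}F_k,\;\sum_{k<n}G_k\Big)\]
gives (\ref{difference}).

For the last assertion we use the same $\chi_n$ and $\varepsilon_n$ for all values
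of the parameter, and apply Remark \ref{parameters} at each step.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{shock_theorem}}]
For $\sigma\in\R$ and $A>0$, the maps
\begin{align*}
(u,v)&\mapsto(u+\sigma,\;v)\,(t,\,x-\sigma t,\,y)\,,\\
(u,v)&\mapsto(Au,\;A^{3/2}v)\,(A^{1/2}t,\,A^{-1/2}x,\,y)
\end{align*}
take entropy solutions on $\R\times\T$ to entropy solutions. We may therefore
assume that $u_l=a$ and $u_r=-a$, where $a\in(0,1)$ is a small absolute constant
fixed below. Put
\[w_*=\frac{2a^3}{3+a^2}\,.\]
Let $w:\R\to[0,w_*]$ be either a function in $C_c^\infty((0,\infty))$ or the
function $w_*\mathbf 1_{(0,\infty)}$. We define the front by
\begin{equation}\label{front}
X'(t)=\frac{w(X(t)+t)}{2a-w(X(t)+t)}\,,\qquad X(0)=0\,.
\end{equation}
In the second case this means $X(t)=w_*t/(2a-w_*)$. For $t>0$ set
\begin{equation}\label{pulse}
\bar z=\left\{\begin{array}{ll}
Z(a,0)+w(x+t)\,(-1,0,1,-1,0)&\mbox{if }x<X(t)\,,\\[1mm]
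Z(-a,0)&\mbox{if }x>X(t)\,.
\end{array}\right.
\end{equation}
This describes a pulse which leaves the shock towards the left. On each side of the
front, $\bar z$ solves (\ref{linear}) in the sense of distributions. The jumps
across the front, right minus left, are
\[[\bar u]=w-2a\,,\qquad[\bar\eta]=-w\,,\qquad[\bar q]=w-\tfrac23a^3\,,
\qquad[\bar v]=[\bar r]=0\,.\]
By (\ref{front}) we have $X'[\bar u]=[\bar\eta]$. So the first two equations of
(\ref{linear}) hold across the front as well. For the third one we get
\begin{equation}\label{production}
\bar\eta_t+\bar q_x+\bar r_y
=\big([\bar q]-X'[\bar\eta]\big)\,\delta(x-X(t))
=\Big(\frac{2aw}{2a-w}-\frac{2a^3}{3}\Big)\,\delta(x-X(t))\,.
\end{equation}
The last bracket is negative for $0\le w<w_*$ and vanishes for $w=w_*$. Finally,
$\bar z(t,\cdot)\to Z(u_0,0)$ in $L^1_{loc}$ as $t\to0^+$.

The defect of $\bar z$ vanishes almost everywhere outside the open set
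\[\Omega=\{(t,x,y):\ t>0,\ x<X(t),\ w(x+t)>0\}\,.\]
In $\Omega$ the map $\bar z$ is smooth, and (\ref{defect}) gives
\[R=w\,(2+2a-w)\,,\qquad S=0\,,\qquad
W=w\Big(2(1+a)^2-4(1+a)w+\tfrac43w^2\Big)\,.\]
Since $w\le a^3$, we can fix $a$ so small that $0<R\le\delta_2$ and
$\frac12\le W/R\le2$ for every admissible $w$. Here $\delta_2$ is the constant of
Proposition \ref{iteration} for $L=2$. With this $L$, formula (\ref{coordinates})
gives $c_{\pm1}=W/8\ge R/16$ and $c_0=R-W/4\ge R/2$. Thus (\ref{cone}) holds.

Let $(u,v)$ be given by Proposition \ref{iteration} in $\Omega$, and let it equal
$(\bar u,0)$ outside $\Omega$. It is bounded by (\ref{close}). By
(\ref{difference}), the difference $Z(u,v)-\bar z$, extended by zero to $t<0$, solves
(\ref{linear}) in all of $\R\times D$. It therefore contributes nothing to the
integrals in (\ref{weak1}) and (\ref{weak2}). Consequently $(u,v)$ is an entropy
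solution with datum $u_0$, and $\mathcal E(u,v)$ is given by (\ref{production}). It
equals $(a,0)$ for $x<-t$ and $(-a,0)$ for $x>X(t)$, and $0\le X(t)\le t$.

The choice $w=w_*\mathbf 1_{(0,\infty)}$ proves (b).

For (a), take $w=s\,w_0$, where $w_0\in C_c^\infty((0,\infty))$ is non-negative and
not zero, and $s>0$ is small. In $\{x<X(t)\}$ the function $R(\bar z)$ is continuous
and vanishes outside $\Omega$. So (\ref{close}) shows that $(u,v)$ is continuous in
this whole region, and that $|u-a|+|v|=O(s^{1/2})$ there. By (\ref{front}),
$X'=w\,(X+t)'/(2a)$. Hence for large $t$
\[X(t)=\frac{s}{2a}\int_0^\infty w_0\,,\]
and different small values of $s$ give different functions $u$.

For (c), let $u$ be the Kruzhkov solution of the Burgers equation with the given
smooth datum. Then $(u,0)$ is an entropy solution of (\ref{utsd}). By the
Lax--Oleinik formula, $u(t,x)=u_0(\zeta)$ almost everywhere, where $\zeta$ minimizes
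\[\int_0^\zeta u_0+\frac{(x-\zeta)^2}{2t}\,.\]
For $|\zeta|\le1$ this quantity is at least $-\|u_0\|_\infty$. For one of the two
points $\zeta=x\pm at$ it is at most $\mathrm{const}-a^2t/2$. So after a finite time
$t_1$ the solution takes only the values $\pm a$. Having no upward jumps, it is
then a single stationary shock. From the time $t_1+1$ on, we continue it by a
translate of any of the solutions in (a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{continuous_theorem}}]
Fix an integer $L\ge1$ with $L^2\ge8\sup|\bar u|$, and a number $h\in(0,\delta_L]$
with $C_Lh^{1/2}\le\varepsilon$. Fix also $t_0\in(0,T)$ and a smooth non-decreasing
$g:\R\to[0,1]$ which vanishes exactly on $(-\infty,t_0]$. For
$(\alpha,\beta)\in[0,1]^2$ put
\[R=h\Big(1-\frac{\alpha g(t)}2\Big)\,,\qquad S=\frac{h\beta g(t)}{16}\,,\qquad
W=R\Big(\frac{L^2}2+2\bar u\Big)\,.\]
By (\ref{inverse}), this is the defect of
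\[\bar z=Z(\bar u,\bar v)+\Big(0,\;0,\;\frac{R(t)}2,\;-\frac{L^2R(t)}4,\;S(t)\Big)
\quad\mbox{on}\quad\Omega=(-T,T)\times\T^2\,.\]
The smooth solution satisfies $\mathcal E(\bar u,\bar v)=0$, and the added vector
depends only on $t$. Hence $\bar z$ solves the first two equations of
(\ref{linear}), and
\[\bar\eta_t+\bar q_x+\bar r_y=-\frac{h\alpha}4\,g'(t)\le0\,.\]
We have $R/4\le W/L^2\le3R/4$ and $|S|\le R/8$. By (\ref{coordinates}), it follows
that $c_0\ge R/4$ and $c_{\pm1}\ge R/16$. So (\ref{cone}) holds.

Proposition \ref{iteration} gives continuous pairs
$(u,v)=(u^{\alpha,\beta},v^{\alpha,\beta})$ on $\Omega$, within $\varepsilon$ of
$(\bar u,\bar v)$, which do not depend on $(\alpha,\beta)$ for $t<t_0$. By
(\ref{difference}) they solve the two equations in (\ref{utsd}), with
$\mathcal E(u,v)=-h\alpha g'/4$. As they are continuous across $t=0$, they are entropy
solutions with the common datum $u_0=u(0,\cdot)$. They are conservative exactly when
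$\alpha=0$.

It remains to tell them apart. The second, third and fifth components of
(\ref{potential}) are sums of derivatives in $x$ and $y$. Writing
$\langle\cdot\rangle$ for the mean over $\T^2$, we deduce from (\ref{difference})
that at every time
\[\langle v\rangle=\langle\bar v\rangle\,,\qquad
\langle u^2\rangle=\langle\bar u^2\rangle+R(t)\,,\qquad
\langle uv\rangle=\langle\bar u\bar v\rangle+S(t)\,.\]
By (\ref{utsd}) and the first identity, $u$ determines $v$. By the other two, taken
at any $t>t_0$, the pair $(u,v)$ determines $(\alpha,\beta)$. The functions
$u^{\alpha,\beta}$ are therefore pairwise different.
\end{proof}

\begin{remark}
The same construction shows that uniformly bounded entropy solutions of
(\ref{utsd}) are not weakly closed. On $\R\times\T^2$ take
$\bar z=w(x+t)(-1,0,1,-1,0)$, with $w$ smooth, periodic, positive, small and not
constant. This map solves (\ref{linear}). It satisfies (\ref{cone}) with $L=2$, by
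the computation following (\ref{production}) with $a=0$. Letting $\varepsilon\to0$
in Proposition \ref{iteration}, we obtain uniformly bounded, continuous,
conservative solutions which converge weakly$^*$ to $(-w(x+t),0)$. This limit does
not solve (\ref{utsd}).
\end{remark}

\end{document}
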